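# A short proof of the global Strichartz estimates on asymptotically conic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet and Mizutani proved global-in-time Strichartz estimates for the Schrödinger equation on manifolds with long-range asymptotically conic ends. We give a short proof of their results at full strength. It rests on the Morawetz identity, one finite-time WKB construction, and the pseudoconformal transformation. It uses no pseudodifferential calculus, no Isozaki–Kitada parametrix and no microlocal propagation estimates. The proof also shows that their temperate trapping hypothesis can be dropped.

## 1. Introduction

Let $(M,G)$ be a connected Riemannian manifold of dimension $n\ge2$, possibly with a compact smooth boundary. We assume that outside a compact set it is a product $(R_M,\infty)\times S$, with $(S,\bar g)$ closed, and that
$$G=(1+G_0)\,dr^2+2r\,G_1\,dr+r^2g(r),\qquad G_0,\ G_1,\ g-\bar g\in S^{-\nu},\quad \nu>0. \tag{1}$$
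Here $G_0,G_1,g$ are $r$-dependent tensors on $S$, and $e\in S^{-\nu}$ means $|\partial_r^j\partial_\theta^\alpha e|\lesssim r^{-\nu-j}$ for all $j,\alpha$. We extend $r$ to a proper function on $M$.

Let $P=-\Delta$, with the Dirichlet condition if there is a boundary. Throughout, $(p,q)$ is an admissible pair:
$$p,q\ge2,\qquad \frac2p+\frac nq=\frac n2,\qquad q<\infty .$$
We write $L^pL^q$ for $L^p(\mathbb R;L^q)$. Fix $f_0\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

**Theorem 1** (Bouclet–Mizutani [BM, Theorems 1.2–1.4]).

**(a)** *If $n\ge3$, then $\|f_0(P)e^{-itP}u_0\|_{L^pL^q}\lesssim\|u_0\|_2$.*

**(b)** *Let $n\ge2$. Suppose that for some $m_0$ and all $\chi\in C_c^\infty(M)$,*
$$\|\chi(P-E\pm i0)^{-1}\chi\|\lesssim_\chi E^{m_0},\qquad E\ge1. \tag{2}$$
*Then there is $R$, independent of $(p,q)$, such that*
$$\|\mathbf 1_{r>R}(1-f_0)(P)e^{-itP}u_0\|_{L^pL^q}\lesssim\|u_0\|_2 .$$

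**(c)** *Let $n\ge3$ and $\partial M=\emptyset$. Suppose either that $M$ is nontrapping, or that $p>2$ and the trapped set satisfies the assumptions of [BGH]. Then $\|e^{-itP}u_0\|_{L^pL^q}\lesssim\|u_0\|_2$.*

The assumptions of [BGH] concern a negatively curved, geodesically convex compact region containing the trapped geodesics. They require the topological pressure at $1/2$ to be negative.

**Earlier work.** Global estimates for long-range perturbations of the Euclidean metric are due to Tataru [T] and Marzuola–Metcalfe–Tataru [MMT], who use a wave packet parametrix. Hassell–Zhang [HZ] treated nontrapping scattering metrics, which are smooth in $1/r$, through the microlocal structure of the spectral measure. Zhang–Zheng [ZZ] deduced (c) for scattering metrics from [HZ] and [BGH]. Z. Zhang [Z] recently obtained unit-time estimates on surfaces without the pressure condition.

To my knowledge, [BM] contains the only proof of Theorem 1 for the class (1). That proof develops:

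- pseudodifferential and functional calculi at high and at low frequency;
- classical scattering theory on the end, and a new Isozaki–Kitada parametrix;
- a quantitative Egorov theorem;
- a series of propagation estimates based on bounds for powers of the resolvent.

**What is new.** The proof below needs none of these tools, and it uses no lemma of [BM]. For (a) and (b) it quotes no Strichartz or dispersive estimate for variable coefficients. For the trapping case of (c) it quotes the unit-time theorem of [BGH], on whose analysis [BM] also relies.

The proof uses (2) only on a single distant annulus. Together with a theorem of Cardoso and Vodev, this answers the question raised after Theorem 1.3 of [BM].

**Theorem 2.** *Theorem 1(b) holds without hypothesis (2), whatever the trapped set.*

**The idea.** After scaling, the solution $u$ has energy near $1/4$, so it travels at speed about one.

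1. The angular term in the Morawetz estimate is summable over dyadic annuli. Hence the short-time Strichartz estimate already controls the angular derivatives of $u$ globally.
2. Up to these derivatives and lower-order terms, $u(t,y)$ is the sum of the inner products of $u(t)$ with two bumps at $y$. One bump moves radially outward and the other inward.
3. The pseudoconformal transformation turns the whole future of the outgoing bump into a WKB problem on a unit time interval. Solving the transport equations from the final time makes the error $O((r(y)+t)^{-N})$. Slightly corrected bumps then satisfy the dispersive estimate for the exact flow.

Several ingredients are borrowed. The angular Morawetz estimate was used on these manifolds in [HTW]. Gluing short-time estimates comes from [ST, BGT], and treating errors by local smoothing from [RoS, T]. Removing a polynomial loss by iterating a commutator estimate is in the spirit of [DV]. The use of one time direction in $TT^*$ is from [BT], and the correction in step 3 is Cook's method. The Sobolev argument at low frequency is that of [BR, BM].

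## 2. Quoted results and reduction to one frequency

We use textbook tools freely: stationary phase, interior elliptic estimates, and the Euclidean Sobolev, Bernstein and Littlewood–Paley inequalities. Beyond these, parts (a) and (b) use only the following facts, all of which are also inputs to [BM].

**Keel–Tao** [KT]. Suppose the operators $U(t)$, from a Hilbert space to an $L^2$ space, are uniformly bounded, and $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$. Then $\|U(t)f\|_{L^pL^q}\lesssim\|f\|$.

**Limiting absorption.** The limits $\langle r\rangle^{-1}(P-E\pm i0)^{-1}\langle r\rangle^{-1}$ exist and are bounded, locally uniformly in $E>0$ (see for example [IS]). If $n\ge3$, they remain bounded as $E\to0$ [BR, Theorem 1.1].

**Kato smoothing** [RS, §XIII.7]. Let $\chi$ be a bounded real function with $\|\chi(P-E\pm i0)^{-1}\chi\|\le C$ for $E$ in an interval $I\subset(0,\infty)$. If $f$ has spectrum in $I$, then $\|\chi e^{-itP}f\|_{L^2L^2}^2\lesssim C\|f\|_2^2$.

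**Hardy's inequality** [BR, Proposition 2.2]. If $n\geq3$, then $\|\langle r\rangle^{-1}v\|_2\lesssim\|\nabla v\|_2$ on the form domain of $P$.

By the change of coordinates in the Appendix, we may assume that $G=dr^2+r^2g(r)$ on the end. We cover $S$ by finitely many sets $\{|\theta|<1\}$, each in a chart defined for $|\theta|\le5$. We write $\nabla'u$ for the angular part of the gradient, so that $|\nabla'u|\sim r^{-1}|\partial_\theta u|$.

Let $\Sigma=(0,E_0]$ in case (a), where $E_0=\max\operatorname{supp}f_0$, and let $\Sigma=[1,\infty)$ otherwise. A number $\varepsilon\le1/16$, depending only on the end, will be chosen in §6.

A **wave of frequency $\lambda$** is a solution $u=e^{-itP}f$ such that $\|f\|_2\le1$ and $f$ has spectrum in
$$\Sigma\cap\{E:\ |E/\lambda^2-1/4|\le\varepsilon\}.$$
If $u$ is a wave, then so is $\bar u(-t)$. Up to a constant factor, so is $(\lambda^{-2}P)^ku$ for each $k\in\mathbb Z$.

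From here to the end of §6 we replace $G,r,t,u$ by $\lambda^2G,\lambda r,\lambda^2t,\lambda^{-n/2}u$. This preserves all admissible norms and moves the spectrum into $[\frac14-\varepsilon,\frac14+\varepsilon]$. Put $\mu=\max(1,\lambda)$. There is $R_0\ge1$ such that on $r\ge R_0\mu$ the rescaled metric $dr^2+r^2g(r)$ satisfies
$$g\sim\bar g,\qquad |(r\partial_r)^j\partial_\theta^\alpha g|\le C_{j\alpha},\qquad r\partial_rg\ge-g. \tag{3}$$
These bounds, and all constants below, are uniform in $\lambda$. The symbol $\iint$ denotes integration over all $t\in\mathbb R$ and the indicated part of $M$.

**Proposition 3.** *There is $K_0$, depending only on the end, with the following property. Suppose that for some $K\ge K_0$ and $m\in\mathbb N$, all waves satisfy*
$$\iint_{K\mu\le r\le4K\mu}|u|^2\lesssim\mu^m. \tag{H}$$
*Then, with $K_1=4^{m+1}K$, all waves satisfy $\|u\|_{L^pL^q(r\ge16K_1\mu)}\lesssim1$.*

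In the original variables, the left side of (H) is $\lambda^2\iint|u|^2$, taken over an annulus $r\sim K\max(1,\lambda^{-1})$. Thus Kato smoothing gives (H) in each of our three settings.

- In case (a), $\|\langle r\rangle^{-1}u\|_{L^2L^2}\lesssim1$ in the original variables, so $m=2$ works.
- In case (b), hypothesis (2) gives (H) for any $m\ge2m_0+2$.
- For Theorem 2 we use [CV, Theorem 1.1]. It states, with no assumption on trapping, that for some $R_1$ and all large $E$,
$$\|\mathbf 1_{r>R_1}r^{-1}(P-E\pm i0)^{-1}r^{-1}\mathbf 1_{r>R_1}\|\lesssim E^{-1/2}.$$
Its hypotheses are that $-\partial_r(r^{-2}g^{-1})\ge c\,r^{-3}g^{-1}$, and that the effective potential is bounded with radial derivative at most $Cr^{-1-c}$. The first holds by (3), and the second holds because this potential lies in $S^{-2}$. Limiting absorption covers bounded $E\geq1$. So (H) holds with $m=1$ and $K>\max(K_0,R_1)$.

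## 3. The Morawetz estimate

**Lemma 4.** *Under (H), every wave satisfies*
$$\frac1R\iint_{R\le r\le2R}|u|^2+\iint_{r\ge R}\frac{|\nabla'u|^2}r\lesssim1\qquad\text{for all }R\ge K_1\mu.$$
*In particular, $\iint_{r\ge K_1\mu}r^{-2}|u|^2\lesssim1$.*

*Proof.* Fix a smooth nondecreasing function $a$ that vanishes on $(-\infty,\frac14]$, is constant on $[5,\infty)$, and satisfies $a,a'\ge1$ on $[\frac12,4]$. For $R\ge4R_0\mu$, define $\Phi(r)$ by $\Phi'(r)=a(r/R)$. The Morawetz identity is
$$\frac d{dt}\operatorname{Im}\int\bar u\,\Phi'\partial_ru=\int 2\nabla^2\Phi(\nabla u,\nabla\bar u)-\tfrac12(\Delta^2\Phi)|u|^2 .$$
It is valid because all derivatives of $u(t)$ are square integrable on the end. The integral on the left is $O(1)$. Since $\nabla^2r=\frac12\partial_r(r^2g)$, (3) gives
$$\nabla^2\Phi(\nabla u,\nabla\bar u)\ge\Phi''|\partial_ru|^2+\frac{\Phi'}{2r}|\nabla'u|^2,\qquad|\Delta^2\Phi|\lesssim r^{-3}\mathbf 1_{r\ge R/4}.$$

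To make all integrals finite, put $v=\phi(\eta t)u$. Here $\eta>0$ is small, and $\phi$ is a real Schwartz function with $\phi(0)=1$ and $\hat\phi$ compactly supported. Let
$$Z(\rho)=\iint_{r\ge\rho}r^{-3}|v|^2<\infty .$$
Multiply the identity by $\phi(\eta t)^2$ and integrate by parts in $t$. Uniformly in $\eta$, we get
$$\frac1R\iint_{R/2\le r\le4R}|\nabla v|^2+\iint_{r\ge R}\frac{|\nabla'v|^2}r\lesssim1+Z(R/4).$$

Let $b=b_0(r/R)\ge0$, where $b_0$ is smooth, supported in $[\frac12,4]$, and equal to $1$ on $[1,2]$. For small $\eta$ we have $i\partial_t\ge\frac18$ on the time spectrum of $v$. By Plancherel's theorem in $t$,
$$\tfrac18\iint b|v|^2\le\operatorname{Re}\iint b\,\bar v\,i\partial_tv=\operatorname{Re}\iint b\,\bar v\,Pv=\iint b|\nabla v|^2-\tfrac12(\Delta b)|v|^2 .$$
Since $|\Delta b|\lesssim R^{-2}$, it follows that
$$\frac1R\iint_{R\le r\le2R}|v|^2+\iint_{r\ge R}\frac{|\nabla'v|^2}r\lesssim1+Z(R/4). \tag{4}$$
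Multiplying by $R^{-2}$ and summing over $R=4\rho,8\rho,\dots$ gives
$$Z(4\rho)\le C_0\rho^{-2}\big(1+Z(\rho)\big),\qquad\rho\ge R_0\mu. \tag{5}$$

Take $K_0=\max(R_0,\sqrt{2C_0})$ and $\rho=K\mu$. By (H) and (5),
$$Z(\rho)\le C\mu^m+\tfrac12\big(1+Z(\rho)\big),$$
so $Z(\rho)\lesssim\mu^m$. Each further use of (5) gains a factor $\mu^{-2}$, so $Z(4^m\rho)\lesssim1$. Insert this in (4) and let $\eta\to0$. ∎

## 4. One WKB construction

Consider an operator
$$A(\sigma)=-a^{jk}\partial_j\partial_k+b^j\partial_j+c\quad\text{on }\mathbb R^n_z,\qquad 0\le\sigma<1 .$$
Call it **regular** if its coefficients are smooth and bounded with all their $z$-derivatives, and $(a^{jk})$ is real, symmetric and uniformly positive definite. No bound on $\sigma$-derivatives is required.

Fix $N=2n+3$, and write $\check\beta$ for the inverse Fourier transform of $\beta$.

**Lemma 5.** *Let $A$ be regular, and let $\delta>0$ be small in terms of the bounds on $A$. Let $\beta\in C_c^\infty(\{|\zeta|<2\delta\})$ be real, even, and equal to $1$ for $|\zeta|\le\delta$. For each $R\ge1$ there is a smooth function $V(\sigma,z)$, supported in $|z|\le\frac12$, such that*
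$$|V|\lesssim\langle R\sigma\rangle^{-n/2},\qquad|(iR\partial_\sigma-A)V|\lesssim\Big(\frac{1-\sigma}R\Big)^N,\qquad|V(0,z)-\check\beta(Rz)|\lesssim R^{-1}\langle Rz\rangle^{-N}.$$

*Proof.* Let $(z^\sigma,\zeta^\sigma)$ be the Hamilton flow of $a^{jk}\zeta_j\zeta_k$, starting at $(z,\zeta)$ with $|\zeta|\le2\delta$. We have $|\dot z^\sigma|\lesssim|\zeta^\sigma|$ and $|\dot\zeta^\sigma|\lesssim|\zeta^\sigma|^2$. So the flow exists on $[0,1)$, and
$$z^\sigma=z+O(|\zeta|),\qquad\zeta^\sigma=\zeta+O(|\zeta|^2).$$
Its derivatives in $(z,\zeta)$ are bounded, by Gronwall's inequality. Since $z^\sigma=z$ when $\zeta=0$, we have $\partial_zz^\sigma=I+O(\delta)$. Hence $z\mapsto z^\sigma$ is a diffeomorphism of $\mathbb R^n$.

The method of characteristics now solves
$$\partial_\sigma\varphi+a^{jk}\partial_j\varphi\,\partial_k\varphi=0,\qquad\varphi|_{\sigma=0}=z\cdot\zeta .$$
The gradient $\partial_z\varphi=\zeta+O(|\zeta|^2)$ is bounded with all its $(z,\zeta)$-derivatives. Integrating the equation gives
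$$\varphi=z\cdot\zeta-\sigma\psi,\qquad\psi=\frac1\sigma\int_0^\sigma a^{jk}\partial_j\varphi\,\partial_k\varphi\,d\sigma' .$$
The function $\psi$ is bounded with all its $(z,\zeta)$-derivatives. Its $\zeta$-Hessian at $\zeta=0$ is twice the mean of $(a^{jk})$ over $[0,\sigma]$. So for small $\delta$, $\psi$ is uniformly convex on $|\zeta|\le2\delta$.

For any amplitude $\alpha$,
$$e^{-iR\varphi}(iR\partial_\sigma-A)(e^{iR\varphi}\alpha)=iR\mathcal L\alpha-A\alpha,$$
where
$$\mathcal L=\partial_\sigma+2a^{jk}\partial_j\varphi\,\partial_k+(a^{jk}\partial_j\partial_k\varphi-b^j\partial_j\varphi).$$
The characteristics of $\mathcal L$ are the curves $z^\sigma$. Let $\chi\in C_c^\infty(\{|z|<\frac14\})$ equal $1$ near $0$, and solve
$$\mathcal L\alpha_0=0,\quad\alpha_0|_{\sigma=0}=\chi(z)\beta(\zeta);\qquad i\mathcal L\alpha_j=A\alpha_{j-1},\quad\lim_{\sigma\to1}\alpha_j=0\quad(1\le j\le N).$$
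Note that the higher amplitudes vanish at the *final* time. Each is an integral over $[\sigma,1)$ along characteristics. By induction, $\alpha_j=O((1-\sigma)^j)$ with all its $(z,\zeta)$-derivatives.

All the $\alpha_j$ are supported on the characteristics issuing from $\operatorname{supp}\chi\times\operatorname{supp}\beta$, and hence in $|z|\le\frac12$. Put
$$V=(2\pi)^{-n}\int e^{iRz\cdot\zeta-iR\sigma\psi}\sum_{j=0}^NR^{-j}\alpha_j\,d\zeta .$$

The first estimate is stationary phase with large parameter $R\sigma$. It is uniform in the linear term of the phase because $\psi$ is uniformly convex. The second holds because $(iR\partial_\sigma-A)V$ has amplitude $-R^{-N}A\alpha_N$.

For the third, set $\sigma=0$. The term $j=0$ is $\chi(z)\check\beta(Rz)$, and $|1-\chi(z)|\lesssim R^{-1}|Rz|$. The other terms are $O(R^{-1}\langle Rz\rangle^{-N})$, by integration by parts in $\zeta$. ∎

If $A$ depends smoothly on a parameter, then so does this $V$.

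Our first application is a form of the short-time estimate of [ST, BGT]. If $A$ is regular and independent of $\sigma$, let $A_R$ denote $R^{-2}A$ written in the variable $X=Rz$.

**Lemma 6.** *For $R\ge1$ and functions $w$ on $\mathbb R_t\times\mathbb R^n_X$,*
$$\|w\|_{L^pL^q}\lesssim R^{-1/2}\|w\|_{L^2H^2}+R^{1/2}\|(i\partial_t-A_R)w\|_{L^2H^1}.$$

*Proof.* The lower-order terms of $A_R$ are $O(1/R)$ from $H^2$ to $H^1$. So we may assume that $A=-\partial_ja^{jk}\partial_k$, which is self-adjoint.

For $Y\in\mathbb R^n$, apply Lemma 5 to $A$ translated by $Y/R$, and set $v_Y(t,X)=V(t/R,(X-Y)/R)$. Duhamel's formula gives
$$\|e^{-itA_R}v_Y(0)-v_Y(t)\|_2\lesssim R^{-n/2},\qquad0\le t<R.$$
The functions $v_Y(0)$ are bounded in $L^1\cap L^2$. Therefore
$$|\langle e^{-itA_R}v_Y(0),v_{Y'}(0)\rangle|\lesssim\langle t\rangle^{-n/2}$$
for $0\le t<R$, and by symmetry for $|t|<R$.

Let $Bf(Y)=\langle f,v_Y(0)\rangle$. By Young's inequality, $B-\beta(D)$ is $O(1/R)$ from $L^2$ to $L^2\cap L^\infty$. Applying Keel–Tao to $\mathbf 1_{[0,R)}(t)Be^{-itA_R}$ therefore gives the case $\kappa=1$ of
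$$\|\beta(D/\kappa)e^{-itA_R}f\|_{L^p(I;L^q)}\lesssim\|f\|_2,\qquad|I|=R/\kappa,\quad\kappa\ge1 .$$
The general case follows by scaling from the case $\kappa=1$ for $A_{\kappa R}$.

Divide $\mathbb R$ into intervals $I$ of this length. On each, use Duhamel's formula from a time at which $\|w(t)\|_2\le|I|^{-1/2}\|w\|_{L^2(I;L^2)}$. Since $p\ge2$, summing over $I$ gives
$$\|\beta(D/\kappa)w\|_{L^pL^q}\lesssim\kappa^{1/2}\mathcal N(w),$$
where
$$\mathcal N(w)=R^{-1/2}\|w\|_{L^2L^2}+R^{1/2}\|(i\partial_t-A_R)w\|_{L^2L^2}.$$
Apply this to $\nabla w$ and use Bernstein's inequality:
$$\|(\beta(D/2\kappa)-\beta(D/\kappa))w\|_{L^pL^q}\lesssim\kappa^{-1/2}\mathcal N(\nabla w).$$
Summing over dyadic $\kappa$ bounds $\|w\|_{L^pL^q}$ by a multiple of $\mathcal N(w)+\mathcal N(\nabla w)$. This proves the lemma, because $[\nabla,A_R]$ is $O(1/R)$ from $H^2$ to $L^2$. ∎

## 5. Angular derivatives

In §§5–6 we assume (H), and we fix a wave $u$ and a chart on $S$. Put
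$$\Omega=\{r\ge16K_1\mu,\ |\theta|\le1\},\qquad\Omega'=\{r\ge8K_1\mu,\ |\theta|\le2\},$$
$$W=r^{-1}\big(|u|+|\partial_ru|+|\partial_\theta u|\big)+r^{-2}|\partial_\theta^2u| .$$
With $J=(\det g)^{1/2}$, we have
$$P=-\partial_r^2-\Big(\frac{n-1}r+\frac{\partial_rJ}J\Big)\partial_r-r^{-2}\Delta_{g(r)}. \tag{6}$$

**Lemma 7.** $\|W\|_{L^pL^q(\Omega')}\lesssim1$.

*Proof.* For $R=2^j\cdot8K_1\mu$ with $j\geq0$, put
$$c_R^2=\sum_{k=0}^2\iint_{R/4\le r\le8R}r^{-1}|\nabla'P^ku|^2+r^{-3}|P^ku|^2 .$$
By Lemma 4, $\sum_Rc_R^2\lesssim1$.

Use the coordinates $X=(r,R\theta)$ near $Q=\{R/2\le r\le4R,\ |\theta|\le3\}$. There the volume form is comparable to $dX$, and $P$ agrees with $A_R$ for a regular $A$ with uniform bounds. Write $\partial'$ for any of the derivatives $R^{-1}\partial_{\theta_j}$. By (3) and (6),
$$[P,\partial']=R^{-1}O(\partial'\partial')+R^{-2}O(\partial_X). \tag{7}$$
Here $O(\cdot)$ denotes a combination of the indicated derivatives, with coefficients bounded together with all their $X$-derivatives.

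Apply the interior elliptic estimate for $P^2$ first to $u$, on a box slightly larger than $Q$, and then to $\partial'u$. The operator $[P^2,\partial']$ has order at most four and coefficients $O(1/R)$. Hence both $v=R^{-1}u$ and $v=\partial'u$ satisfy
$$\|v\|_{L^2H^4(Q)}\lesssim R^{1/2}c_R,\qquad\|(i\partial_t-P)v\|_{L^2H^2(Q)}\lesssim R^{-1/2}c_R .$$
The second bound follows from the first and (7).

Let $\chi(X/R)$ be a cutoff supported in $Q$ and equal to $1$ on $\{R\le r\le2R,\ |\theta|\le2\}$. For $|\gamma|\le1$, the commutator $[P,\chi\partial_X^\gamma]$ has order at most two and coefficients $O(1/R)$. Lemma 6 therefore gives
$$\|\chi\,\partial_X^\gamma v\|_{L^pL^q}\lesssim c_R .$$
These functions together dominate $W$ where $\chi=1$. Since $p,q\ge2$, the estimates can be summed over $R$ in $\ell^2$. ∎

## 6. Radial waves

For $y=(R,\theta_0)\in\Omega$, use the coordinates
$$X=X_y=(X_1,X')=\big(r-R,\ R(\theta-\theta_0)\big).$$
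On $|X|\le R/2$ the volume form is $J(y)(1+O(|X|/R))\,dX$. Define the local average
$$\mathcal Mf(y)=\int_{|X|\le R/2}|X|^{1-n}\langle X\rangle^{-2}|f|\,dX .$$
If $y'$ lies in this ball, then $r(y')\sim R$ and $|X_y(y')|\sim|X_{y'}(y)|$. By Schur's test, $\mathcal M$ is bounded from $L^q(\Omega')$ to $L^q(\Omega)$ for every $q$.

**Lemma 8.** *There are $\delta\le1/8$ and $\beta$ as in Lemma 5, depending only on the bounds in (3), with the following property. For $y\in\Omega$, $t\ge0$ and $T=R+t$, there are smooth functions $k_y(t)$, supported in $T/2\le r\le3T/2$, such that*
$$|k_y(t)|\lesssim\langle t\rangle^{-n/2},\qquad e_y(t):=(\partial_t+iP)k_y(t)=O(T^{-N}).$$
*Moreover $k_y(0)$ is supported in $|X|\le R/2$, where it satisfies*
$$k_y(0)=e^{iX_1/2}\check\beta(X)+O(R^{-1}\langle X\rangle^{-N}). \tag{8}$$

*Proof.* By (6),
$$H:=J^{1/2}PJ^{-1/2}=-\partial_r^2-\frac{n-1}r\partial_r+r^{-2}L(r).$$
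Here $L(r)$ is a differential operator in $\theta$ with principal part $-g^{jk}\partial_j\partial_k$. Its coefficients are bounded with all their $r\partial_r$ and $\partial_\theta$ derivatives.

Make the pseudoconformal change of variables
$$x=r/T,\qquad\sigma=t/T=1-R/T\in[0,1),$$
and put $\Psi=(R/T)^{n/2}e^{ir^2/4T}$. The function $\Psi$ solves the free radial Schrödinger equation. For any $V(\sigma,x,\theta)$, the term $-irT^{-2}\Psi\partial_xV$ coming from $i\partial_t$ cancels the cross term $2\partial_r\Psi\,\partial_rV$. Hence
$$(i\partial_t-H)(\Psi V)=T^{-2}\Psi\,(iR\partial_\sigma-A(\sigma))V,$$
where
$$A(\sigma)=-\partial_x^2-\frac{n-1}x\partial_x+x^{-2}L\Big(\frac{Rx}{1-\sigma}\Big).$$

Let $z=(x-1,\theta-\theta_0)$. Since $x\partial_x=r\partial_r$, the coefficients of $A(\sigma)$ are bounded with all their $z$-derivatives on $|z|\le\frac34$, uniformly in $\sigma$, $y$ and $\lambda$. Gluing $A$ to $-\Delta_z$ outside $|z|\le\frac23$ gives a regular operator.

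Take $V$ from Lemma 5 and set
$$k_y=e^{-iR/4}\,(J(y)/J)^{1/2}\,\Psi V .$$
Then
$$|k_y|\lesssim(R/T)^{n/2}\langle Rt/T\rangle^{-n/2}\lesssim\langle t\rangle^{-n/2}.$$
The bound on $e_y$ holds because $(1-\sigma)/R=1/T$. At $t=0$ we have $z=X/R$, and the factor multiplying $V$ is
$$(J(y)/J)^{1/2}e^{iX_1/2+iX_1^2/4R}=e^{iX_1/2}\big(1+O(\langle X\rangle^2/R)\big).$$
This factor is also bounded, so (8) follows from Lemma 5. ∎

We now fix $\varepsilon=\delta/4$.

**Lemma 9.** *The function $(t,y)\mapsto\langle u(t),k_y(0)\rangle$ is $O(1)$ in $L^pL^q(\Omega)$.*

*Proof.* We have $\|e_y(s)\|_2\lesssim(R+s)^{n/2-N}$. So the following limit exists:
$$\tilde k_y:=\lim_{s\to\infty}e^{isP}k_y(s)=k_y(0)+h_y,\qquad h_y=\int_0^\infty e^{isP}e_y(s)\,ds .$$
Moreover $\|h_y\|_2\lesssim R^{-n}$.

*The corrected bumps disperse.* Let $t\ge0$ and $y,y'\in\Omega$. By unitarity,
$$\langle e^{-itP}\tilde k_y,\tilde k_{y'}\rangle=\lim_{s\to\infty}\langle k_y(s+t),k_{y'}(s)\rangle .$$
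At $s=0$, the inner product on the right is at most $\|k_y(t)\|_\infty\|k_{y'}(0)\|_1\lesssim\langle t\rangle^{-n/2}$. Its derivative in $s$ is
$$\langle e_y(s+t),k_{y'}(s)\rangle+\langle k_y(s+t),e_{y'}(s)\rangle .$$
The supports are disjoint unless $r(y)+s+t\sim r(y')+s$. In that case the pointwise bounds of Lemma 8 show that both terms are $O((1+s+t)^{n-N})$. Integrating in $s$ gives
$$|\langle e^{-itP}\tilde k_y,\tilde k_{y'}\rangle|\lesssim\langle t\rangle^{-n/2}. \tag{9}$$
Exchanging $y$ and $y'$ gives (9) for $t\le0$ as well.

Define $U(t)f(y)=\langle e^{-itP}f,\tilde k_y\rangle$. Then
$$|U(t)f|\lesssim\mathcal M(e^{-itP}f)+r^{-n}\|f\|_2,$$
so $U(t)$ is uniformly bounded from $L^2(M)$ to $L^2(\Omega)$. Estimate (9) bounds the kernel of $U(t)U(t')^*$. By Keel–Tao, $\langle u(t),\tilde k_y\rangle$ is $O(1)$ in $L^pL^q(\Omega)$.

*The correction is harmless.* Let $F(t)=\|r^{-1}u(t)\|_{L^2(r\ge K_1\mu)}$. By Lemma 4 and conservation of mass, $F$ is $O(1)$ in $L^2\cap L^\infty$, and hence in $L^p$. Since $\|re_y(s)\|_2\lesssim(R+s)^{-n-2}$,
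$$|\langle u(t),h_y\rangle|\le\int_0^\infty|\langle u(t+s),e_y(s)\rangle|\,ds\lesssim r(y)^{-n}\int_0^\infty\langle s\rangle^{-2}F(t+s)\,ds .$$
The right side is $O(1)$ in $L^pL^q(\Omega)$. ∎

**Proof of Proposition 3.** Fix $y\in\Omega$. Let $w=\chi(X/R)u$, where $\chi$ is supported in the ball of radius $\frac12$ and equals $1$ near $0$. Consider the constant-coefficient operator
$$\mathcal E=-\partial_{X_1}^2-i\partial_t-i\Delta_{X'} .$$
By (6) and the equation for $u$, we have $|\mathcal Ew|\lesssim W\,\mathbf 1_{|X|\le R/2}$.

Let $\tau$ be the symbol of $i\partial_t$, so that $\mathcal E$ has symbol $\xi_1^2-\tau+i|\xi'|^2$. Put $\xi_0=(\frac12,0,\dots,0)$. Choose a smooth $\gamma(\tau)$ that is supported in $|\tau-\frac14|\le\delta/3$ and equals $1$ near the set $|\tau-\frac14|\le\varepsilon$.

On the support of $\gamma$, the symbol of $\mathcal E$ vanishes only at $\xi=(\pm\sqrt\tau,0)$. These points lie within $2\delta/3$ of $\pm\xi_0$. Hence
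$$\frac{\gamma(\tau)\big(1-\beta(\xi-\xi_0)-\beta(\xi+\xi_0)\big)}{\xi_1^2-\tau+i|\xi'|^2}$$
is smooth, compactly supported in $\tau$, and a symbol of order $-2$ in $\xi$. Its convolution kernel therefore satisfies
$$|\mathcal K(t,X)|\lesssim\langle t\rangle^{-2}|X|^{1-n}\langle X\rangle^{-2}.$$
Since $\gamma(i\partial_t)w=w$, we obtain
$$w=\beta(D-\xi_0)w+\beta(D+\xi_0)w+\mathcal K*\mathcal Ew .$$

Evaluate this at $X=0$. By (8) and the formula for the volume form, the first term on the right is
$$\int w\,e^{-iX_1/2}\check\beta(X)\,dX=J(y)^{-1}\langle u(t),k_y(0)\rangle+O\big(\mathcal M(r^{-1}u(t))(y)\big).$$
The second term is the complex conjugate of the same expression for $\bar u$. Thus
$$|u(t,y)|\lesssim|\langle u(t),k_y(0)\rangle|+|\langle\bar u(t),k_y(0)\rangle|+\mathcal MW(t,y)+\int\langle t-s\rangle^{-2}\mathcal MW(s,y)\,ds .$$
Lemma 9, applied to the waves $u(t)$ and $\bar u(-t)$, bounds the first two terms in $L^pL^q(\Omega)$. Lemma 7 bounds the other two. Summing over the charts finishes the proof. ∎

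## 7. Summing the frequencies

We return to the original variables. Let $f$ have spectrum in $\Sigma$. Let $\lambda$ run through the powers of $1+\varepsilon$, and let $f_\lambda$ be the spectral projection of $f$ onto $[\lambda^2/4,(1+\varepsilon)^2\lambda^2/4)$. Then $u_\lambda=e^{-itP}f_\lambda$ is $\|f_\lambda\|_2$ times a wave of frequency $\lambda$. By density, we may assume that only finitely many $f_\lambda$ are nonzero.

Put $\rho_\lambda=16K_1\max(1,\lambda^{-1})$ and $\chi_\lambda=\chi_0(r/\rho_\lambda)$. Here $\chi_0$ is smooth, vanishes on $(-\infty,2]$, and equals $1$ on $[3,\infty)$.

**Lemma 10.** *Under (H), $\big\|\sum_\lambda\chi_\lambda u_\lambda\big\|_{L^pL^q}\lesssim\|f\|_2$.*

*Proof.* Let
$$d_\lambda(t)=\sum_{k=-1}^1\|(\lambda^{-2}P)^ku_\lambda(t)\|_{L^q(r\ge\rho_\lambda)} .$$
By Proposition 3, $\|d_\lambda\|_{L^p}\lesssim\|f_\lambda\|_2$.

Take $\omega(\theta)$ from a partition of unity on $S$. Regard $w_\lambda=\omega\chi_\lambda u_\lambda$ as a function of $x=(r,r\theta)\in\mathbb R^n$. In these coordinates the volume form is comparable to $dx$, the operator $P$ is uniformly elliptic, and its coefficient of $\partial^\alpha$ is a symbol of order $|\alpha|-2$.

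Interior $L^q$ estimates on balls of radius comparable to $1/\lambda$ give $\|\nabla w_\lambda\|_q\lesssim\lambda d_\lambda$. Also, with $\tilde u_\lambda=\lambda^2P^{-1}u_\lambda$, Leibniz's rule gives
$$w_\lambda=\lambda^{-2}\omega\chi_\lambda P\tilde u_\lambda=\lambda^{-2}\sum_{|\alpha|\le2}\partial^\alpha(b_\alpha\tilde u_\lambda),\qquad|b_\alpha|\lesssim r^{|\alpha|-2}\mathbf 1_{r\ge\rho_\lambda}.$$
In particular, $\|b_\alpha\|_\infty\lesssim\lambda^{2-|\alpha|}$ and $\|b_0\|_n\lesssim\lambda$.

Let $\Pi_\kappa$, for $\kappa\in2^{\mathbb Z}$, be the Euclidean Littlewood–Paley projections. Bernstein's inequalities give
$$\|\Pi_\kappa w_\lambda\|_q\lesssim\min(\kappa/\lambda,\lambda/\kappa)\,d_\lambda .$$
For $\kappa\ge\lambda$ this follows from the gradient bound. For $\kappa\le\lambda$ it follows from the formula for $w_\lambda$, using $\|\Pi_\kappa(b_0\tilde u_\lambda)\|_q\lesssim\kappa\|b_0\|_n\,d_\lambda$ for the term $\alpha=0$.

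Since $2\le q<\infty$, the Littlewood–Paley inequality and Schur's test give
$$\Big\|\sum_\lambda w_\lambda\Big\|_q^2\lesssim\sum_\kappa\Big\|\Pi_\kappa\sum_\lambda w_\lambda\Big\|_q^2\lesssim\sum_\lambda d_\lambda^2 .$$
Now take the $L^{p/2}$ norm in $t$. ∎

**Proof of Theorem 1(b) and Theorem 2.** Take $f=(1-f_0)(P)u_0$. Only $\lambda\ge1$ occur, so every $\chi_\lambda$ equals $1$ for $r\ge48K_1$. We verified (H) in §2, so Lemma 10 gives the result with $R=48K_1$. ∎

**Proof of Theorem 1(a).** Take $f=f_0(P)u_0$. It has spectrum in $\Sigma$ because $0$ is not an eigenvalue. By interpolation with conservation of mass, it suffices to treat $(p,q)=(2,2^*)$, where $2^*=2n/(n-2)$. By Lemma 10, it remains to sum the functions $v_\lambda=(1-\chi_\lambda)u_\lambda$.

Put
$$s_\lambda(t)=\|\langle r\rangle^{-1}u_\lambda(t)\|_2+\|\langle r\rangle^{-1}\lambda^{-2}Pu_\lambda(t)\|_2 .$$
By Kato smoothing, $\|s_\lambda\|_{L^2}\lesssim\|f_\lambda\|_2$. Here $\rho_\lambda\sim1/\lambda$, so
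$$\|v_\lambda\|_2\lesssim\lambda^{-1}s_\lambda,\qquad\|Pv_\lambda\|_2\lesssim\lambda s_\lambda .$$
The second bound uses the interior estimate for $\nabla u_\lambda$ on $\operatorname{supp}\nabla\chi_\lambda$. Since $P$ is symmetric, it follows that
$$|\langle Pv_\lambda,v_{\lambda'}\rangle|\lesssim\min(\lambda/\lambda',\lambda'/\lambda)\,s_\lambda s_{\lambda'} .$$
By Schur's test, $v=\sum v_\lambda$ satisfies $\|\nabla v\|_2^2\lesssim\sum s_\lambda^2$.

Finally, apply the Euclidean Sobolev inequality in the charts $x=(r,r\theta)$ and in finitely many charts covering the compact part. With Hardy's inequality this gives
$$\|v\|_{2^*}\lesssim\|\nabla v\|_2+\|\langle r\rangle^{-1}v\|_2\lesssim\|\nabla v\|_2 .$$
Square and integrate in $t$. ∎

## 8. Proof of Theorem 1(c)

By Theorem 1(a) and Theorem 2, it remains to estimate $u=e^{-itP}f$ on a compact set, when $f$ has spectrum in $[1,\infty)$.

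**The nontrapping case.** Here (2) holds with $m_0=-\frac12$ [V]. By Kato smoothing, a rescaled wave $u$ of frequency $\lambda$ satisfies $\iint_{r\le C\lambda}|u|^2\lesssim_C\lambda$ for every $C$.

Let $z$ be a fixed chart of $M$, and let $\chi(z)$ be a cutoff in it. In the variable $X=\lambda z$ the rescaled Laplacian has the form $A_\lambda$. Interior elliptic estimates give
$$\|\chi u\|_{L^2H^2}\lesssim\lambda^{1/2},\qquad\|(i\partial_t-A_\lambda)(\chi u)\|_{L^2H^1}\lesssim\lambda^{-1/2}.$$
By Lemma 6, $\|\chi u\|_{L^pL^q}\lesssim1$. The frequencies are summed exactly as in Lemma 10, with the $b_\alpha$ now bounded and supported in a fixed compact set.

**The trapping case.** We transplant the solution to a model manifold, as in [BGH, §2] and [Z].

For large $R_2>48K_1$, use a cutoff in $r/R_2$ to deform $g(r)$ to $\bar g$ across $R_2\le r\le2R_2$. The bound $r\partial_rg\ge-g$ persists on $r\geq R_0$, so geodesics moving outward there never turn back. The trapped set and the assumptions on it are therefore unchanged.

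The new manifold has exactly conic ends, so it belongs to the class treated in [BGH]. Its Laplacian $\tilde P$ satisfies the following estimates.

1. $\|e^{-it\tilde P}h\|_{L^p([0,1];L^q)}\lesssim\|h\|_2$ for $p>2$ [BGH, Theorem 0.2].
2. $\|\chi e^{-it\tilde P}h\|_{L^2([0,1];H^{1/2})}\lesssim\|h\|_2$ for $\chi\in C_c^\infty$ supported away from the trapped geodesics [BGH, Lemma 2.2 and Remark 2.3].
3. $\|\chi(\tilde P-E\pm i0)^{-1}\chi\|\lesssim E^{-1/2}\log(2+E)$ for $\chi\in C_c^\infty$ and $E\ge1$ ([NZ, D], with limiting absorption for bounded $E$).

Let $\chi=1-\chi_0(r/16K_1)$ and $w=\chi u$. Put
$$F=(i\partial_t-\tilde P)w=-[P,\chi]u,$$
and define $w_\lambda$ and $F_\lambda$ in the same way from $u_\lambda$.

Hypothesis (H) holds by [CV]. So Lemma 4 and interior elliptic estimates give $\|u_\lambda\|_{L^2H^s}\lesssim\lambda^{s-1/2}\|f_\lambda\|_2$ near $\operatorname{supp}\nabla\chi$, for $0\le s\le2$. Hence
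$$\|F_\lambda\|_{L^2H^{-1/2}}+\lambda^{-1/2}\|F_\lambda\|_{L^2L^2}\lesssim\|f_\lambda\|_2 .$$

By limiting absorption and Kato smoothing, $w_\lambda\in L^2L^2$. Its Fourier transform in time is compactly supported in space and solves $(E-\tilde P)\hat w_\lambda=\hat F_\lambda$. Therefore $\hat w_\lambda=-(\tilde P-E-i0)^{-1}\hat F_\lambda$, and estimate 3 gives $\|w_\lambda\|_{L^2L^2}\lesssim\|f_\lambda\|_2$.

Different values of $\lambda$ have disjoint time spectra, so Plancherel's theorem gives
$$\|w\|_{L^2L^2}+\|F\|_{L^2H^{-1/2}}\lesssim\|f\|_2 .$$

On each unit interval $I$, use Duhamel's formula from a time at which $\|w(t)\|_2\le\|w\|_{L^2(I;L^2)}$. Estimate 1, the dual of estimate 2, and the Christ–Kiselev lemma [CK], which applies because $p>2$, give
$$\|w\|_{L^p(I;L^q)}\lesssim\|w\|_{L^2(I;L^2)}+\|F\|_{L^2(I;H^{-1/2})}.$$
Summing over $I$ completes the proof. ∎

## Appendix. Normal form

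We show that geodesic normal coordinates from $\{r=R\}$, with $R$ large, reduce (1) to the case $G_0=G_1=0$. We may assume $\nu<1$.

Label the outward unit normal geodesics by their initial points $\omega\in S$, and let $\ell$ be $R$ plus arclength. Write their covectors as $\rho\,dr+r\xi\cdot d\theta$, so that $\xi=0$ initially. With $s=\log r$, the unit speed condition reads
$$\rho^2+|\xi|_{\bar g}^2+O(e^{-\nu s})=1 .$$
While $\xi$ is small, this determines $\rho\approx1$. With $s$ as the parameter, Hamilton's equations become
$$\theta'=O(|\xi|)+O(e^{-\nu s}),\qquad\xi'=-\xi+O(|\xi|^2)+O(e^{-\nu s}),$$
$$\ell'=e^s\big(1+O(|\xi|^2)+O(e^{-\nu s})\big).$$
Here $O(|\xi|^k)$ denotes a smooth function of $(\theta,\xi)$ vanishing to order $k$ at $\xi=0$, and the bounds $O(e^{-\nu s})$ hold with all derivatives. A continuity argument gives $|\xi|+|\theta'|\lesssim e^{-\nu s}$ for all $s\ge\log R$, uniformly in large $R$.

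The same bound holds for all $\omega$-derivatives, by induction on their order. Indeed, given the bounds of lower order, $(a,b)=\partial_\omega^\alpha(\theta,\xi)$ satisfies
$$|a'|\lesssim|b|+e^{-\nu s}(1+|a|),\qquad|b'+b|\lesssim e^{-\nu s}(1+|a|+|b|).$$
Gronwall's inequality for $|a|+C|b|$, with $C$ large, shows that $a$ and $b$ are bounded. Since $b=0$ initially, it follows that $|b|+|a'|\lesssim e^{-\nu s}$. The equations then control the higher $s$-derivatives.

Thus the maps $\omega\mapsto\theta(s,\omega)$, and their limit $\theta_\infty$, are $O(R^{-\nu})$-close to the identity in $C^1$. So they are diffeomorphisms of $S$. Moreover $\theta-\theta_\infty$ and $\ell/r-1$ lie in $S^{-\nu}$.

Hence $(\ell,\omega)$ are coordinates on $\{r>R\}$, and $r/\ell-1$ and $\theta-\theta_\infty(\omega)$ lie in $S^{-\nu}$ as functions of them. By the Gauss lemma, $G=d\ell^2+\ell^2\hat g(\ell)$. Substituting in (1) shows that $\hat g-\theta_\infty^*\bar g\in S^{-\nu}$. Since $\ell\sim r$, the statements of the theorems are unaffected. ∎
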